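\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Bel}{Bel}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Mob}{\mbox{\rm M\"ob}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathbb S}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Circle diffeomorphisms and a pointwise estimate]
{A short proof of the quasiconformal characterization of $C^{1+\alpha}$ circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

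\begin{abstract}
Diffeomorphisms of the circle of class $C^{1+\alpha}$ can be recognized from the decay of a complex dilatation,
or from the growth of a Schwarzian derivative. We give a short proof of this theorem in its quantitative form,
which is due to Matsuzaki. The main step is an estimate at a single point, obtained by applying Cauchy's inequality
to the Beltrami coefficient on one dyadic annulus at a time. The complex structure and the topology of the
associated Teichm\"uller space follow with little further work. We also show that this space is not a
topological group.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\QS$ be the group of quasisymmetric homeomorphisms of the unit circle $\Sc$, and let
$T=\Mob(\Sc)\backslash\QS$ be the universal Teichm\"uller space. A point of $T$ has three descriptions:
by a homeomorphism of $\Sc$, by a Beltrami coefficient on the unit disk $\D$, and by a Schwarzian derivative on
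the exterior disk $\D^*$. For $0<\alpha<1$, Matsuzaki \cite{M1} developed the theory of the subspace
$T_0^\alpha=\Mob(\Sc)\backslash\Diff_+^{1+\alpha}(\Sc)$ formed by the diffeomorphisms whose derivatives are
$\alpha$-H\"older. His main theorem (Theorems 1.1 and 6.7 in \cite{M1}) identifies this subspace in each description.

\begin{theorem}\label{main}
Let $0<\alpha<1$. For $g\in\QS$, each of the following properties implies the other two:
\begin{enumerate}
\item $g\in\Diff_+^{1+\alpha}(\Sc)$;
\item $g$ is the boundary map of a quasiconformal self-homeomorphism of $\D$ with complex dilatation
$\mu(z)=O((1-|z|)^\alpha)$;
\item the conformal map of $\D^*$ associated with $g$ has Schwarzian derivative
$\varphi(z)=O((|z|-1)^{\alpha-2})$ as $|z|\to1$.
\end{enumerate}
\end{theorem}

Carleson \cite{Car} essentially proved $(1)\Rightarrow(2)$, and obtained the converse with $\alpha/2$ in place
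of $\alpha$. The sharp exponent is due to Dyn$'$kin \cite{Dy1} and to Anderson, Cant\'on, and Fern\'andez \cite{ACF}.
Teichm\"uller theory also requires control of the constants, and \cite{M1} reaches this in several stages.
First $g$ is shown to be $C^{1+\alpha/2}$ by means of quasisymmetry quotients. This is used to improve Mori's
theorem, which in turn controls the inverse map. Pre-Schwarzian derivatives are then estimated on both sides of
$\Sc$ and combined by conformal welding. The implication $(3)\Rightarrow(2)$ is taken from an extension theorem of Becker.

In this paper, all these stages are replaced by one estimate, which is proved in Section \ref{s3}: if
$|\mu_f(z)|\le\ell|z-\xi|^\alpha$, then $f$ is affine near $\xi$ up to a relative error $O(\ell|z-\xi|^\alpha)$
(Theorem \ref{point}). In Sections \ref{s4} and \ref{s5}, we read off $(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$ from it,
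with bounds linear in $\ell$, and we prove both converses by explicit extension formulas.
The improved Mori theorem (Theorem 1.2 in \cite{M1}) is now a by-product.

\begin{theorem}\label{mori}
Suppose that a quasiconformal self-homeomorphism $f$ of $\D$ fixes $0$ and that
$|\mu_f(z)|\le\min\{k,\ell(1-|z|)^\alpha\}$ almost everywhere, where $k<1$. Then, with $C=C(\alpha,k)$,
$$
e^{-C\ell}(1-|z|)\le 1-|f(z)|\le e^{C\ell}(1-|z|)\qquad(z\in\D).
$$
\end{theorem}

In Section \ref{s6}, we deduce the structure theorems for $T_0^\alpha$ (Theorems 1.4 and 1.3 in \cite{M1}).
No integral representation of the Schwarzian derivative, barycentric extension, or reflection in a quasicircle is needed.
The notation is explained in Section \ref{s2}.

\begin{theorem}\label{complex}
The map $\Phi:\Bel_0^\alpha(\D)\to B_0^\alpha(\D^*)$ is a holomorphic split submersion onto the open set
$\beta(T)\cap B_0^\alpha(\D^*)$, and $\beta$ maps $T_0^\alpha$ homeomorphically onto this set.
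All base point changes of $T_0^\alpha$ are biholomorphic for the resulting complex structure.
\end{theorem}

\begin{theorem}\label{topology}
On $T_0^\alpha$, the quotient topology and the right uniform topology are the same.
\end{theorem}

Theorem 1.3 in the arXiv version of \cite{M1} adds that $T_0^\alpha$ is a topological group.
That clause is false, as we show in Proposition \ref{notgroup}.

Several of our ingredients come from earlier work. Pointwise estimates of the type of Theorem \ref{point} go back to
Nikolaev and Shefel$'$ \cite{NS} and Dyn$'$kin \cite{Dy2}, and boundary smoothness was derived from polynomial
approximation in \cite{ACF}. Theorem \ref{point} can also be extracted from the key inequality of Shishikura \cite{Sh}.
His proof rests on a refined Gr\"otzsch inequality on tori, the modular function, and the hyperbolic metric of
$\C\setminus\{0,1\}$. We study the oscillation of $\log(f(z)/z)$ as he does, but bound it by Koebe's theorem,
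Cauchy's inequality, and two geometric series. The idea of cutting $\mu$ into annular pieces is taken from
Section 4 of \cite{M1} (see also Section 7 of \cite{M2}). There the annuli are concentric with $\Sc$, their radii obey
a nonlinear recurrence, and the map is factored accordingly; here they are dyadic and centered at the point under study.
The use of holomorphic dependence to gain a small factor is the idea of Lehto's majorant principle
(Section II.3.5 of \cite{Leh}). Of our two extension formulas, \eqref{diag} is that of Beurling and Ahlfors \cite{BA}
with the averaging left out, and \eqref{ext} is Becker's \cite{Bec}.

\section{Background on the universal Teichm\"uller space}\label{s2}

In this section, we fix the notation and list the classical results to be used.
We write $\Bel(D)$ for the open unit ball of $L^\infty(D)$, and $\mu_f=\bar\partial f/\partial f$ for
the complex dilatation of $f$. Inequalities for dilatations are understood almost everywhere.

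\begin{itemize}
\item[(A)] For $\nu\in\Bel(\C)$, there is a unique quasiconformal homeomorphism $W^\nu$ of $\C$ that has dilatation $\nu$
and fixes $0$ and $1$. For each $z$, the value $W^\nu(z)$ is holomorphic in $\nu$. Every continuous solution
$F\in W^{1,2}_{\rm loc}(\C)$ of $\bar\partial F=\nu\,\partial F$ is an entire function of $W^\nu$.
See Ahlfors and Bers \cite{AB} and Chapter 5 of \cite{AIM}.
\item[(B)] For $k<1$, the maps $W^\nu$ with $\|\nu\|_\infty\le k$ form a compact family (Section II.5 of \cite{LV}).
In particular, $M^{-1}\le|W^\nu(\omega)|\le M$ for $1/2\le|\omega|\le1$, where $M=M(k)$.
\item[(C)] A univalent function $h$ on $\D$ with $h(0)=0$ satisfies
$$
\left|\frac{h(z)}{h'(0)z}-1\right|\le10|z|\qquad(|z|\le1/2),
$$
by Koebe's growth theorem and the Schwarz lemma. The Schwarzian derivative $S_h=h'''/h'-\frac32(h''/h')^2$ of any
univalent function on $\D$ satisfies $|S_h(0)|\le6$ (Section II.1 of \cite{Leh}).
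\item[(D)] A quasiconformal embedding of a domain in $\Chat$ agrees, on any given compact subset of that domain, with a
quasiconformal homeomorphism of $\Chat$ (Theorem II.8.1 in \cite{LV}).
\end{itemize}

Let $\QC(\D)$ be the group of quasiconformal self-homeomorphisms of $\D$. For $\mu\in\Bel(\D)$, let
$f^\mu\in\QC(\D)$ be any map with dilatation $\mu$. The class of its boundary map is denoted by $\pi(\mu)\in T$.
Let $f_\mu$ be the quasiconformal homeomorphism of $\C$ with dilatation $\mu$ on $\D$ and $0$ on
$\D^*=\Chat\setminus\overline\D$, normalized by $f_\mu(z)=z+O(1/z)$ at $\infty$. The Bers projection is
$\Phi(\mu)=S_{f_\mu|_{\D^*}}$; this function is $O(z^{-4})$ at $\infty$. The maps $\pi$ and $\Phi$ have the same fibers
(Section III.1 of \cite{Leh}), so $\Phi=\beta\circ\pi$ for an injection $\beta$, the Bers embedding.

\begin{definition}
For $\mu$ measurable on $\D$ and $\varphi$ holomorphic on $\D^*$, put
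$$
\|\mu\|_\alpha=\esssup_{z\in\D}\frac{|\mu(z)|}{(1-|z|)^\alpha},\qquad
\|\varphi\|_\alpha=\sup_{1<|z|<\infty}|z|^{2+\alpha}(|z|-1)^{2-\alpha}|\varphi(z)|.
$$
Let $L_\alpha^\infty(\D)$ and $B_0^\alpha(\D^*)$ be the Banach spaces defined by these norms, and let
$\Bel_0^\alpha(\D)=\Bel(\D)\cap L_\alpha^\infty(\D)$.
\end{definition}

These norms are equivalent to those of \cite{M1}. Since $\|\mu\|_\infty\le\|\mu\|_\alpha$, the set $\Bel_0^\alpha(\D)$ is
open in $L_\alpha^\infty(\D)$. Conditions (2) and (3) of Theorem \ref{main} say that
$[g]\in\pi(\Bel_0^\alpha(\D))$ and that $\beta([g])\in B_0^\alpha(\D^*)$, respectively.

We lift a circle diffeomorphism by $g(e^{ix})=e^{i\widetilde g(x)}$, so that $\widetilde g'(x)=|g'(e^{ix})|$.
With $[\,\cdot\,]_\alpha$ denoting the H\"older seminorm on $\Sc$ for the distance $|\xi-\eta|$, we set
$$
N(g)=\big[\log|g'|\big]_\alpha,\qquad
p(g)=\|g-\id\|_\infty+\big\||g'|-1\big\|_\infty+\big[|g'|\big]_\alpha .
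$$
An orientation-preserving $C^1$-diffeomorphism lies in $\Diff_+^{1+\alpha}(\Sc)$ exactly when $N(g)<\infty$.
We identify $T_0^\alpha$ with the group of those $g\in\Diff_+^{1+\alpha}(\Sc)$ that fix $1$, $i$, and $-1$.
In the \emph{right uniform topology}, the basic neighborhoods of $g$ are the sets
$\{h\mid p(h\circ g^{-1})<\varepsilon\}$. The \emph{quotient topology}, which we use unless otherwise stated,
is induced from $\Bel_0^\alpha(\D)$ by $\pi$.

\section{The decay order of a dilatation at a single point}\label{s3}

Throughout the paper, $0<\alpha<1$ and $0\le k<1$. In this section and the next, $C$ stands for constants
depending only on $\alpha$ and $k$.

\begin{theorem}\label{point}
Let $f$ be a quasiconformal homeomorphism of $\C$ with
$|\mu_f(z)|\le\min\{k,\ell|z-\xi|^\alpha\}$ for some $\xi\in\C$. Then $f$ has a complex derivative $f'(\xi)\ne0$, and
for all $z\in\C$,
$$
f(z)-f(\xi)=f'(\xi)(z-\xi)e^{\varepsilon(z)},\qquad|\varepsilon(z)|\le C\ell|z-\xi|^\alpha .
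$$
\end{theorem}

For $z\ne0$, the function $\nu\mapsto W^\nu(z)/z$ is holomorphic and has no zeros on the convex set $\Bel(\C)$.
Let $L_\nu(z)$ be its holomorphic logarithm with $L_0(z)=0$. We first estimate it at unit scale.

\begin{lemma}\label{unit}
If $|\mu(z)|\le\min\{k,\ell|z|^\alpha\}$, then $|L_\mu(\omega)|\le C\ell$ for $1/2\le|\omega|\le1$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Put $k'=(1+k)/2$, $\Delta_0=\emptyset$, and $\Delta_n=\{|z|<2^n\}$ for $n\ge1$. Then
\begin{equation}\label{koebe}
|W^\nu(\omega)-\omega|\le C2^{-n}\quad\text{if $\|\nu\|_\infty\le k'$ and $\nu=0$ on $\Delta_n$.}
\end{equation}
For $n\le4$, this follows from (B). For $n\ge5$, we apply (C) on $\Delta_n$ at the points $\omega$ and $1$.
As $W^\nu(1)=1$, this gives $W^\nu(\omega)/\omega=(1+\theta)/(1+\theta')$ with
$|\theta|,|\theta'|\le10\cdot2^{-n}<1/3$, and \eqref{koebe} follows.

Let $\mu_n$ be $0$ on $\Delta_n$ and $\mu$ elsewhere. Then $\mu_0=\mu$ and
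$\|\mu_n-\mu_{n+1}\|_\infty\le\delta_n:=\ell\,2^{(n+1)\alpha}$. The coefficient
$$
\nu_s=\mu_{n+1}+s(\mu_n-\mu_{n+1})\qquad(s\in\C)
$$
vanishes on $\Delta_n$. Its norm is at most $k$ for $s\in[0,1]$, and hence at most $k'$ for $s$ within distance
$(k'-k)/\delta_n$ of $[0,1]$. By \eqref{koebe} and Cauchy's inequality,
$$
\left|\frac{d}{ds}W^{\nu_s}(\omega)\right|\le C2^{-n}\delta_n\qquad(0\le s\le1).
$$
We divide by $|W^{\nu_s}(\omega)|\ge M^{-1}$ and integrate over $[0,1]$ to get
$$
|L_{\mu_n}(\omega)-L_{\mu_{n+1}}(\omega)|\le C\ell\,2^{-(1-\alpha)n}.
$$
Moreover, $L_{\mu_n}(\omega)\to0$, because $W^{s\mu_n}(\omega)\to\omega$ uniformly in $s\in[0,1]$ by \eqref{koebe}.
Since $\alpha<1$, summation over $n\ge0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
After affine changes of coordinates, $\xi=0$ and $f=W^\mu$. For $z\ne0$, the map $\omega\mapsto f(z\omega)/f(z)$
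is $W^\nu$ for $\nu(\omega)=\mu(z\omega)\bar z/z$, and $|\nu(\omega)|\le\ell|z|^\alpha|\omega|^\alpha$.
We have $L_\nu(\omega)=L_\mu(z\omega)-L_\mu(z)$, since both sides are logarithms of the same quantity,
depend continuously on $\mu$, and vanish at $\mu=0$. Lemma \ref{unit} thus gives
$$
|L_\mu(z')-L_\mu(z)|\le C\ell|z|^\alpha
$$
for $|z|/2\le|z'|\le|z|$. By passing through $z/2,z/4,\dots$, we obtain the same inequality for all $0<|z'|\le|z|$,
with $C/(1-2^{-\alpha})$ in place of $C$. Hence $L_\mu$ has a limit $\lambda$ at $0$, and the assertion holds with
$f'(0)=e^\lambda$ and $\varepsilon=L_\mu-\lambda$.
\end{proof}

\section{Circle diffeomorphisms and their quasiconformal extensions}\label{s4}

We now prove the equivalence of (1) and (2) with bounds in both directions.

\begin{theorem}\label{boundary}
Let $f\in\QC(\D)$ satisfy $f(0)=0$, $\|\mu_f\|_\infty\le k$, and $\|\mu_f\|_\alpha\le\ell$.
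Then its boundary map $g$ lies in $\Diff_+^{1+\alpha}(\Sc)$, and
$N(g)+\big\|\log|g'|\big\|_\infty\le C\ell$.
\end{theorem}

The condition $f(0)=0$ can be arranged by post-composing a M\"obius transformation, so this contains $(2)\Rightarrow(1)$.

\begin{proof}[Proof of Theorems \ref{boundary} and \ref{mori}]
Extend $f$ to $\C$ by the reflection $z^*=1/\bar z$. As $|\mu_f(z)|=|\mu_f(z^*)|$, we have
$|\mu_f(z)|\le\ell\,\big||z|-1\big|^\alpha\le\ell|z-\xi|^\alpha$ on $\C$ for every $\xi\in\Sc$. By Theorem \ref{point},
\begin{equation}\label{quotient}
\left|\log\frac{|f(z)-f(\xi)|}{|z-\xi|}-\log|f'(\xi)|\right|\le C\ell|z-\xi|^\alpha\qquad(\xi\in\Sc,\ z\ne\xi).
\end{equation}
The difference quotient is symmetric in $z$ and $\xi$. Taking $z\in\Sc$ and exchanging the two points, we find that
$\big[\log|f'|\big]_\alpha\le C\ell$. Thus $\widetilde g'(x)=|f'(e^{ix})|$ is positive and continuous, and $N(g)\le C\ell$.
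Having mean value $1$, the function $\widetilde g'$ takes the value $1$ somewhere, so $\big|\log|f'|\big|\le C\ell$ on $\Sc$.

Now \eqref{quotient} shows that $e^{-C\ell}|z-\xi|\le|f(z)-f(\xi)|\le e^{C\ell}|z-\xi|$ for $z\in\D$ and $\xi\in\Sc$.
Taking the minimum over $\xi$ gives Theorem \ref{mori}.
\end{proof}

\begin{theorem}\label{extension}
Every $g\in\Diff_+^{1+\alpha}(\Sc)$ has an extension $f\in\QC(\D)$ with $f(0)=0$,
$\|\mu_f\|_\infty\le\tanh N(g)$, and $\|\mu_f\|_\alpha\le2N(g)$.
\end{theorem}

\begin{proof}
Define
\begin{equation}\label{diag}
G(x+iy)=\frac{\widetilde g(x+y)+\widetilde g(x-y)}2+i\,\frac{\widetilde g(x+y)-\widetilde g(x-y)}2 .
\end{equation}
In the coordinates $(x+y,x-y)$, this is the product map $\widetilde g\times\widetilde g$, so it is a
$C^1$-diffeomorphism of $\C$. It extends $\widetilde g$, preserves the upper half-plane, and commutes with $z\mapsto z+2\pi$.
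Hence $f(e^{iz})=e^{iG(z)}$ and $f(0)=0$ define a homeomorphism of $\overline\D$ extending $g$.
With $a=\widetilde g'(x+y)$ and $b=\widetilde g'(x-y)$, we have $\partial G=(a+b)/2$ and $\bar\partial G=i(a-b)/2$. Therefore
$$
|\mu_f(e^{iz})|=\frac{|a-b|}{a+b}=\tanh\frac{|\log a-\log b|}2\le\tanh\frac{N(g)\,|2\sin y|^\alpha}2 .
$$
Both bounds follow, because $|e^{iz}|=e^{-y}$ and $|2\sin y|\le\min\{2,4(1-e^{-y})\}$ for $y>0$.
\end{proof}

\section{The growth order of Schwarzian derivatives}\label{s5}

This section proves the equivalence of (2) and (3), which completes the proof of Theorem \ref{main}.

\begin{theorem}\label{schwarzian}
If $\mu\in\Bel_0^\alpha(\D)$ and $\|\mu\|_\infty\le k$, then $\|\Phi(\mu)\|_\alpha\le C\|\mu\|_\alpha$ with $C=C(\alpha,k)$.
\end{theorem}

\begin{proof}
Let $f=f_\mu$, $\ell=\|\mu\|_\alpha$, and $z=(1+t)\xi$ with $\xi\in\Sc$ and $0<t\le1$. By Theorem \ref{point} at $\xi$,
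the univalent function
$$
h(\omega)=\frac{f(z+t\omega)-f(\xi)}{tf'(\xi)}\qquad(\omega\in\D)
$$
equals $(\xi+\omega)e^{\varepsilon}$ with $|\varepsilon|\le C\ell t^\alpha$. If $\ell t^\alpha$ is smaller than a suitable
$c=c(\alpha,k)>0$, then Cauchy's inequalities for $h(\omega)-\xi-\omega$ give $|h'(0)|\ge1/2$ and
$|h''(0)|+|h'''(0)|\le C\ell t^\alpha$, whence $|S_h(0)|\le C\ell t^\alpha$. Otherwise $|S_h(0)|\le6\le6\ell t^\alpha/c$ by (C).
As $S_h(0)=t^2S_f(z)$, this is the required bound for $1<|z|\le2$. The maximum principle for $z^4S_f(z)$ gives it for $|z|\ge2$.
\end{proof}

\begin{theorem}\label{converse}
Every $\psi\in\beta(T)\cap B_0^\alpha(\D^*)$ is equal to $\Phi(\nu)$ for some $\nu\in\Bel_0^\alpha(\D)$.
\end{theorem}

We use the classical linearization of the Schwarzian equation. Let $\A$ be the Banach algebra of holomorphic functions on $\D^*$ with
$$
\|u\|_{\A}=\sup|u(z)|+\sup\,(|z|-1)^{1-\alpha}|u'(z)|<\infty .
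$$
Radial integration shows that each $u\in\A$ extends continuously to $\Sc$. If $u$ has no zeros on $\overline{\D^*}$,
then it is invertible in $\A$.

\begin{lemma}\label{ode}
For $\varphi\in B_0^\alpha(\D^*)$, the equation $u''+\frac12\varphi u=0$ has a solution $u_\varphi=1+O(z^{-2})$ in $\A$
that depends holomorphically on $\varphi$. If in addition $\varphi=\Phi(\mu)$ for some $\mu\in\Bel(\D)$, then $u_\varphi$ is
invertible in $\A$ and $f_\mu'=u_\varphi^{-2}$ on $\D^*$.
\end{lemma}

\begin{proof}
For $u$ bounded and holomorphic on $\D^*$, let
$$
Vu(z)=-\frac12\int_z^\infty(\zeta-z)\varphi(\zeta)u(\zeta)\,d\zeta,
$$
where the path is radial. The kernel is at most $\|\varphi\|_\alpha(s-1)^{\alpha-1}s^{-2-\alpha}$ for $s=|\zeta|$.
The integral $I=\int_1^\infty(s-1)^{\alpha-1}s^{-2-\alpha}ds$ is finite, so the usual Volterra estimate gives
$\|V^n1\|_\infty\le(I\|\varphi\|_\alpha)^n/n!$. Hence $u=\sum_{n\ge0}V^n1$ is holomorphic in $\varphi$ for the supremum norm.
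It satisfies $u=1+Vu=1+O(z^{-2})$ and $u'(z)=\frac12\int_z^\infty\varphi u\,d\zeta$, and so solves the equation.
The last integral is bilinear in $(\varphi,u)$ and bounded by
$\|\varphi\|_\alpha\|u\|_\infty(|z|-1)^{\alpha-1}/(1-\alpha)$. This proves the first assertion.

If $\varphi=\Phi(\mu)$, then $(f_\mu')^{-1/2}=1+O(z^{-2})$ solves the same equation. Its Wronskian with $u$ is constant and
tends to $0$ at $\infty$, so it equals $u$. It remains to exclude a zero of $u$ at a point $\xi\in\Sc$.
Put $y(t)=u((1+t)\xi)$ for $0\le t\le1$. As $f_\mu$ is bounded on $\{|z|\le3\}$, Cauchy's inequality gives
$f_\mu'((1+t)\xi)=O(1/t)$, that is, $|y(t)|\ge c\,t^{1/2}$ for some $c>0$.

Suppose that $y(0)=0$, and let $a=\min\{\alpha,1/4\}$. If $y=O(t^\gamma)$ with $0\le\gamma\le1/2$, then the equation gives
$y''=O(t^{\gamma+a-2})$. Integrating first from $1$ and then from $0$, we obtain $y'=O(t^{\gamma+a-1})$ and $y=O(t^{\gamma+a})$.
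Starting with $\gamma=0$, we reach an exponent greater than $1/2$ in finitely many steps, which is a contradiction.
\end{proof}

If $h$ is holomorphic for $1<|z|<\infty$ and $h'\in\A$, we set $Eh=h$ for $|z|\ge1$ and
\begin{equation}\label{ext}
Eh(z)=h(z^*)+(z-z^*)h'(z^*)\qquad(0<|z|<1).
\end{equation}
For $1/2\le|z|<1$, differentiation gives
\begin{equation}\label{dext}
\partial Eh(z)=h'(z^*),\qquad
|\bar\partial Eh(z)|=\frac{|z-z^*|}{|z|^2}\,|h''(z^*)|\le C\|h'\|_{\A}(1-|z|)^\alpha
\end{equation}
with an absolute constant $C$. Thus $Eh$ and its first derivatives have the same limits on both sides of $\Sc$, and $Eh$ is
of class $C^1$ on $\C\setminus\{0\}$.

\begin{proof}[Proof of Theorem \ref{converse}]
Write $\psi=\Phi(\mu)$ with $\mu\in\Bel(\D)$, and let $f=f_\mu|_{\D^*}$. By Lemma \ref{ode}, $f'$ lies in $\A$ and has no zeros on
$\overline{\D^*}$. Hence $Ef$ is an orientation-preserving local diffeomorphism at each point of the compact set
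$\overline{\D^*}\subset\Chat$. It is injective on this set, where it equals $f_\mu$, and is therefore injective on a neighborhood of it.
By (D), for some $r\in(1/2,1)$ there is a quasiconformal homeomorphism $F$ of $\Chat$ with $F=Ef$ on $\{|z|\ge r\}$.
Its dilatation $\nu$ belongs to $\Bel_0^\alpha(\D)$ by \eqref{dext}, and $\Phi(\nu)=S_f=\psi$.
\end{proof}

\section{The complex structure and the topology of $T_0^\alpha$}\label{s6}

By Theorem \ref{main}, we have $\pi(\Bel_0^\alpha(\D))=T_0^\alpha$ and $\Phi(\Bel_0^\alpha(\D))=\beta(T)\cap B_0^\alpha(\D^*)$.
To prove Theorem \ref{complex}, we need two lemmata, one on right translations and one on local sections.

\begin{lemma}\label{translation}
Let $w\in\QC(\D)$ have dilatation $\nu\in\Bel_0^\alpha(\D)$. Then $\mu_{w^{-1}}\in\Bel_0^\alpha(\D)$, and the map $r_w$ that sends
$\mu$ to the dilatation of $f^\mu\circ w$ is a biholomorphic automorphism of $\Bel_0^\alpha(\D)$.
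\end{lemma}

\begin{proof}
By Theorem \ref{mori}, applied after post-composing a M\"obius transformation, $1-|w(z)|$ is comparable to $1-|z|$.
As $|\mu_{w^{-1}}\circ w|=|\nu|$, the first claim follows. For the same reason, the linear operator
$P\mu=(\mu\circ w)\overline{\partial w}/\partial w$ is bounded on $L_\alpha^\infty(\D)$. By the chain rule,
$$
r_w(\mu)=\frac{\nu+P\mu}{1+\bar\nu P\mu}=\sum_{n\ge0}(\nu+P\mu)(-\bar\nu P\mu)^n .
$$
The $n$-th term has norm at most $\|\nu+P\mu\|_\alpha\|\nu\|_\infty^n$. Hence $r_w$ is holomorphic, and so is its inverse $r_{w^{-1}}$.
\end{proof}

\begin{lemma}\label{section}
Each $\psi\in\beta(T)\cap B_0^\alpha(\D^*)$ has a neighborhood in $B_0^\alpha(\D^*)$ on which there is a holomorphic map $\sigma$ into
$\Bel_0^\alpha(\D)$ with $\Phi\circ\sigma=\id$.
\end{lemma}

\begin{proof}
Take $f$, $F$, and $r$ from the proof of Theorem \ref{converse}. For $\varphi$ near $\psi$, the function $u_\varphi$ is invertible in $\A$.
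Since $u_\varphi^{-2}-f'=O(z^{-2})$, this difference has a primitive $h_\varphi$ on $\D^*$ vanishing at $\infty$.
Then $S_{f+h_\varphi}=\varphi$, $h_\psi=0$, and $h_\varphi'\in\A$ is holomorphic in $\varphi$. The maximum principle for $z^2h_\varphi'$
gives $\|h_\varphi\|_\infty\le\|h_\varphi'\|_\infty$. Choose a smooth function $\chi$ that is $0$ on $\{|z|\le r\}$ and $1$ near
$\overline{\D^*}$, and set
$$
F_\varphi=F+\chi\,Eh_\varphi,\qquad\sigma(\varphi)=\bar\partial F_\varphi/\partial F_\varphi .
$$

We have $F_\varphi=F$ on $\{|z|\le r\}$ and $F_\varphi=f+h_\varphi$ on $\D^*$. On the annulus $r<|z|<1$, \eqref{dext} shows that
$\partial F_\varphi$ and $(1-|z|)^{-\alpha}\bar\partial F_\varphi$ are bounded and depend holomorphically on $\varphi$ in the supremum norm.
It also shows that $|\partial F_\psi|$ is bounded away from $0$ there. Hence, for $\varphi$ near $\psi$, $\sigma(\varphi)$ lies in
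$\Bel_0^\alpha(\D)$ and is holomorphic in $\varphi$. By (A), $F_\varphi=H\circ f_{\sigma(\varphi)}$ with $H$ entire.
As $H(z)/z\to1$ at $\infty$, the function $H$ is affine. Therefore $\Phi(\sigma(\varphi))=S_{f+h_\varphi}=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
The map $\Phi:\Bel_0^\alpha(\D)\to B_0^\alpha(\D^*)$ is locally bounded by Theorem \ref{schwarzian}, and $\Phi(\mu)(z)$ is holomorphic in $\mu$ for
each $z$ by (A). Cauchy's inequalities in $\mu$ for the weighted values $|z|^{2+\alpha}(|z|-1)^{2-\alpha}\Phi(\mu)(z)$ are thus
uniform in $z$, so $\Phi$ is holomorphic. Its image is open by Lemma \ref{section}.

Given $\mu\in\Bel_0^\alpha(\D)$, take the section $\sigma$ at $\psi=\Phi(\mu)$ and put $\nu=\sigma(\psi)$.
We can choose $f^\mu$ and $f^\nu$ with the same boundary values. Then $w=(f^\nu)^{-1}\circ f^\mu$ is the identity on $\Sc$, and
$\mu_w\in\Bel_0^\alpha(\D)$ by Lemma \ref{translation}. Since $\Phi\circ r_w=\Phi$ and $r_w(\nu)=\mu$, the map $r_w\circ\sigma$ is a
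local holomorphic section through $\mu$. The derivative of $\Phi$ at $\mu$ therefore has a bounded right inverse, which means that $\Phi$ is a split submersion.

The bijection $\beta:T_0^\alpha\to\beta(T)\cap B_0^\alpha(\D^*)$ is continuous because $\Phi$ is. Its inverse is locally $\pi\circ\sigma$, and so is continuous too.
Finally, let $h\in\Diff_+^{1+\alpha}(\Sc)$ and let $w$ be its extension from Theorem \ref{extension}. In the coordinate $\beta$,
the base point change $[g]\mapsto[g\circ h^{-1}]$ is locally $\Phi\circ r_{w^{-1}}\circ\sigma$. It is thus holomorphic, and its inverse is of the same form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
Both topologies are invariant under right translations, so it suffices to compare the neighborhoods of the identity.
By Theorem \ref{complex}, $\pi$ is open. Hence the sets $U_\varepsilon=\{\pi(\mu)\mid\|\mu\|_\alpha<\varepsilon\}$ for
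$0<\varepsilon<1/2$ form a neighborhood base in the quotient topology.

If $p(g)\le1/2$, then $N(g)\le2p(g)$. By Theorem \ref{extension}, $p(g)<\varepsilon/4$ therefore implies $g\in U_\varepsilon$.
Conversely, let $g=\pi(\mu)$ with $\|\mu\|_\alpha<\varepsilon$, and let $g_0$ be the boundary map of the solution $f^\mu$ that fixes $0$ and $1$.
Theorem \ref{boundary} gives $p(g_0)=O(\varepsilon)$. We have $g=m\circ g_0$, where the M\"obius transformation $m$ sends
$1,g_0(i),g_0(-1)$ to $1,i,-1$. As $\varepsilon\to0$, the $C^2$-distance from $m$ to the identity is $O(\varepsilon)$,
and the chain rule yields $p(g)=O(\varepsilon)$.
\end{proof}

We close with the correction announced in the introduction, which also applies to Proposition 5.2 in the arXiv version of \cite{M1}.
The phenomenon is known for H\"older diffeomorphisms of Euclidean space; our example adapts Lemma 3.5 of Nenning and Rainer \cite{NR}.

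\begin{proposition}\label{notgroup}
There is a discontinuous left translation of $T_0^\alpha$. In particular, $T_0^\alpha$ is not a topological group.
\end{proposition}

\begin{proof}
We use an angular coordinate $x$ with $x=0$ at $-i$. Take $h\in T_0^\alpha$ with $h(0)=0$ and $h'(x)=1+|x|^\alpha$ near $0$.
Let $g_s(x)=x+s\,b(x)$ for small $s>0$, where $b$ is smooth, is supported in $|x|<1$, and equals $1$ near $0$.
Then $g_s\in T_0^\alpha$ and $p(g_s)\to0$ as $s\to0$. The map $G_s=h\circ g_s\circ h^{-1}$ satisfies
$G_s'(h(x))=h'(x+s)/h'(x)$ near $0$, so
$$
\frac{G_s'(h(0))-G_s'(h(-s))}{|h(0)-h(-s)|^\alpha}
=\frac{(1+s^\alpha)-(1+s^\alpha)^{-1}}{(s+o(s))^\alpha}\longrightarrow2 .
$$
Thus $p(G_s)\not\to0$; that is, $h\circ g_s$ does not converge to $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics},
Ann. of Math. 72 (1960), 385--404.

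\bibitem{ACF} J. M. Anderson, A. Cant\'on, and J. L. Fern\'andez, \emph{On smoothness of symmetric mappings},
Complex Variables Theory Appl. 37 (1998), 161--169.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal
mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem{Bec} J. Becker, \emph{L\"ownersche Differentialgleichung und quasikonform fortsetzbare schlichte Funktionen},
J. Reine Angew. Math. 255 (1972), 23--43.

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings},
Acta Math. 96 (1956), 125--142.

\bibitem{Car} L. Carleson, \emph{On mappings, conformal at the boundary}, J. Analyse Math. 19 (1967), 1--13.

\bibitem{Dy1} E. Dyn$'$kin, \emph{Estimates for asymptotically conformal mappings},
Ann. Acad. Sci. Fenn. Math. 22 (1997), 275--304.

\bibitem{Dy2} E. Dyn$'$kin, \emph{Smoothness of a quasiconformal mapping at a point},
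St. Petersburg Math. J. 9 (1998), 601--605.

\bibitem{Leh} O. Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer, 1987.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{M1} K. Matsuzaki, \emph{Teichm\"uller space of circle diffeomorphisms with H\"older continuous derivatives},
Rev. Mat. Iberoam. 36 (2020), 1333--1374; arXiv:1607.06300.

\bibitem{M2} K. Matsuzaki, \emph{The real analytic structure of the Teichm\"uller space of circle diffeomorphisms with
Zygmund continuous derivatives}, arXiv:2512.09749.

\bibitem{NR} D. N. Nenning and A. Rainer, \emph{On groups of H\"older diffeomorphisms and their regularity}, arXiv:1612.03390.

\bibitem{NS} I. G. Nikolaev and S. Z. Shefel$'$, \emph{Differential properties of mappings that are conformal at a point},
Siberian Math. J. 27 (1986), 106--114.

\bibitem{Sh} M. Shishikura, \emph{Conformality of quasiconformal mappings at a point, revisited}, arXiv:1802.09137.

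\end{thebibliography}

\end{document}
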